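\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Vc}{V_{\mathrm{cl}}}
\newcommand{\Vs}{V_{\mathrm{sep}}}
\newcommand{\Va}{V_{\mathrm{all}}}
\newcommand{\Ks}{\mathcal{K}_{\mathrm{sep}}}
\newcommand{\Ka}{\mathcal{K}_{\mathrm{all}}}

\begin{document}

\title{Quantum Discord and Quantum Games with Unrestricted Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when quantum discord raises the equilibrium payoff in the quantized prisoners' dilemma and chicken game. The initial state is arbitrary, of any finite dimension, and the players may use all local quantum operations. For the standard prisoners' dilemma measured in the Bell basis, the best mean payoff is exactly $5/2$ without discord and exactly $13/5$ with separable states, and entanglement gives nothing more. The largest gain over $5/2$ is linear in the discord, up to constant factors. For this basis we also find all equilibrium outcomes of every $2\times2$ game. Finally, for general dilemma payoffs and every degree of entanglement of the measurement basis, we give a necessary and sufficient condition for separable states to outperform all classically correlated states.
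\end{abstract}

\section{Introduction}

Shared quantum states can change the equilibria of a game. Eisert \textit{et al}.\ \cite{ewl} showed this for the prisoners' dilemma (PD), where a maximally entangled state makes cooperation a Nash equilibrium (NE) within a two-parameter family of unitary strategies. Marinatto and Weber \cite{mw} proposed a scheme with a product measurement, and Nawaz and Toor \cite{scheme} joined the two through a measurement basis of variable entanglement $\delta$. They later asked whether quantum discord (QD) \cite{oz,hv} can take the place of entanglement \cite{nt}. For a Werner state of weight $p$ they found that the equilibrium $(Q,Q)$ survives for every $p>0$, in PD and in the chicken game (CG). This includes the separable range $p\le1/3$, where the payoffs are at most $5/2$ and $7/3$ respectively.

That argument does not establish QD as a resource. The equilibrium disappears once all unitaries are allowed, as Benjamin and Hayden observed for the pure state \cite{bh}, and the payoffs are not compared with the best that states without QD can give. Later work pointed in different directions. Melo-Luna \textit{et al}.\ \cite{melo}, still with two-parameter strategies, found discordant states for which the dilemma persists and concluded that QD is not the underlying resource. Wei and Zhang \cite{wz} showed that a quantum player can outplay a classical opponent without QD. Lowe \cite{lowe} related QD to Bayesian games. The closest result to ours is due to Wang, Scarpa and Winter \cite{wsw}. Starting from Bell inequalities, they construct Bayesian games with classical actions in which a separable state beats every classical correlated equilibrium \cite{aumann}. Their construction does not cover the quantized dilemmas, in which the players have no private types and the arbiter measures two qubits jointly.

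In this paper we settle the question for the games and measurements of Ref.~\cite{nt}, with no restriction on the strategies or on the finite-dimensional initial state. Stability against all local channels is the notion of quantum correlated equilibrium used in Refs.~\cite{zhang,lin,sarkar}. For the standard PD in the Bell basis we show that states without QD give at most $5/2$, and attain it. The separable Werner payoffs are therefore no better than classical ones. Another separable state gives $13/5$, which no state can improve. This also exceeds the payoff $5/2$ of the mixed equilibrium found for a maximally entangled state in Ref.~\cite{ew}. Our main result, Eq.~(\ref{criterion}), decides for general payoffs and every $\delta$ whether separable states beat all classical ones. In the standard PD they do so exactly when $\sin\delta>(6\sqrt3-2)/13$. In the CG of Ref.~\cite{nt} they do so for every basis of the family except the two examined there.

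Sections~\ref{pd} and \ref{cg} fix the classical games, Section~\ref{quantum} derives the results, and Section~\ref{conclusion} summarizes them.

\section{\label{pd}Prisoners' Dilemma}

Alice and Bob each cooperate (move $0$) or defect (move $1$). With Alice choosing the row, the payoff matrix is
\begin{equation}
\begin{bmatrix}(R,R)&(S,T)\\ (T,S)&(P,P)\end{bmatrix}. \label{matrix}
\end{equation}
The game is a PD when $T>R>P>S$. Defection is then dominant, although both players prefer mutual cooperation to mutual defection. For moves $(i,j)$ Alice receives
\begin{equation}
m-a(-1)^i+b(-1)^j-g(-1)^{i+j},
\end{equation}
where
\begin{align*}
m&=\tfrac14(R+S+T+P), & a&=\tfrac14(T+P-R-S),\\
b&=\tfrac14(R+T-S-P), & g&=\tfrac14(T+S-R-P).
\end{align*}
We also put $k=b-a$. The standard PD, $(R,S,T,P)=(3,0,5,1)$, has $m=9/4$, $a=3/4$, $b=7/4$, $g=1/4$ and $k=1$.

\section{\label{cg}Chicken Game}

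The matrix (\ref{matrix}) is a CG when $T>R>S>P$. Mutual defection is now the worst outcome, but mutual cooperation is still unstable. We call the example of Ref.~\cite{nt}, $(R,S,T,P)=(3,1,4,0)$, the standard CG. It has $m=2$, $a=0$, $b=k=3/2$ and $g=1/2$.

We treat both games together. By a \emph{dilemma} we mean a game (\ref{matrix}) with $T>R>\max(S,P)$ and the usual condition $2R>T+S$. Every dilemma satisfies
\begin{equation}
a+g>0,\qquad b>|a|,\qquad k>\max(0,2g). \label{standing}
\end{equation}
Every PD has $a>|g|$ and every CG has $g>|a|$.

\section{\label{quantum}Quantum Discord and Unrestricted Quantum Games}

Let the players share a state $\rho$ of finite-dimensional systems $A$ and $B$, with quantum mutual information $I(A:B)$ in bits. The QD on Alice's side is
\begin{equation}
\mathcal D_A=\inf\,[I(A:B)-I(J:B)],
\end{equation}
where $J$ is the result of a rank-one measurement on $A$ and the infimum is over such measurements. It vanishes exactly when $\rho=\sum_ip_i|i\rangle\langle i|\otimes\rho_i$ for some orthonormal basis \cite{oz,modi}, and we then say that \emph{Alice is classical}. We define $\mathcal D_B$ in the same way. The state is \emph{classical} if both vanish, that is, if it is diagonal in a product of local orthonormal bases.

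A strategy is any channel (completely positive trace-preserving map) from the player's system to one qubit. This includes all mixed strategies. The arbiter measures the two output qubits in the basis of Refs.~\cite{scheme,nt},
\begin{equation}
|\psi_{ij}\rangle=e^{-\mathrm{i}\delta\,Y\otimes Y/2}|ij\rangle,\qquad 0\le\delta\le\pi/2,
\end{equation}
and pays the entry $(i,j)$ of the payoff matrix. Here $X,Y,Z$ are the Pauli matrices. Write $\Pi_{ij}=|\psi_{ij}\rangle\langle\psi_{ij}|$, $c=\cos\delta$ and $s=\sin\delta$. The observables with values $(-1)^i$, $(-1)^j$ and $(-1)^{i+j}$ are
\begin{equation}
O_1=c\,Z\otimes\id+s\,X\otimes Y,\quad O_2=c\,\id\otimes Z+s\,Y\otimes X,\quad O_3=Z\otimes Z.
\end{equation}
In any $2\times2$ game the payoffs therefore have the form
\begin{equation}
\$_A=\alpha_0+\sum_{l=1}^3\alpha_l\langle O_l\rangle,\qquad \$_B=\beta_0+\sum_{l=1}^3\beta_l\langle O_l\rangle .
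\end{equation}
For a dilemma $\alpha=(m,-a,b,-g)$ and $\beta=(m,b,-a,-g)$. Only five expectation values in the output state matter:
\begin{gather*}
z_A=\langle Z\otimes\id\rangle,\qquad z_B=\langle\id\otimes Z\rangle,\\
t_1=\langle X\otimes Y\rangle,\qquad t_2=\langle Y\otimes X\rangle,\qquad t_3=\langle Z\otimes Z\rangle .
\end{gather*}

A pair of channels is a NE if neither player gains by using another channel. Let $W=(\$_A+\$_B)/2$. We denote by
\[
\Vc\le\Vs\le\Va
\]
the suprema of $W$ over all NE with classical, separable and arbitrary initial states respectively, in all finite dimensions. QD is useful without entanglement when $\Vs>\Vc$.

\subsection{Nash conditions}

For Alice define
\begin{gather}
\xi_A=\alpha_1st_1,\quad \eta_A=\alpha_2st_2,\quad h_A=\alpha_1cz_A+\alpha_3t_3,\quad L_A=-\alpha_1c-\alpha_3z_B,\notag\\
M_A=\begin{bmatrix}h_A+\xi_A&L_A\\ L_A&h_A+\eta_A\end{bmatrix}.
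\end{gather}
Bob's quantities follow from the exchanges $A\leftrightarrow B$, $\alpha\leftrightarrow\beta$, $1\leftrightarrow2$.

Alice can follow her strategy by the qubit channel \cite{rsw} with Kraus operators
\[
\cos\theta_-|0\rangle\langle0|+\cos\theta_+|1\rangle\langle1|,\qquad \sin\theta_+|0\rangle\langle1|+\sin\theta_-|1\rangle\langle0|,
\]
where $\theta_\pm=(\theta_2\pm\theta_1)/2$. It sends a Bloch vector $n$ to
\[
(n_x\cos\theta_1,\ n_y\cos\theta_2,\ n_z\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2),
\]
so it lowers her payoff by
\[
\xi_A(1-\cos\theta_1)+\eta_A(1-\cos\theta_2)+h_A(1-\cos\theta_1\cos\theta_2)+L_A\sin\theta_1\sin\theta_2 .
\]
This equals $2(\xi_A+\eta_A)$ at $\theta_1=\theta_2=\pi$. It vanishes at the origin, where its Hessian is $M_A$. Hence every NE satisfies
\begin{equation}
\xi_j+\eta_j\ge0,\qquad M_j\succeq0\qquad(j=A,B). \label{nash}
\end{equation}

For the converse, let the initial state be a two-qubit state of the form
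\begin{equation}
\tfrac14\left(\id+z_AZ\otimes\id+z_B\id\otimes Z+t_1X\otimes Y+t_2Y\otimes X+t_3Z\otimes Z\right), \label{xstate}
\end{equation}
and let both players forward their qubits unchanged. Suppose Alice deviates to a channel with Bloch action $n\mapsto\tau n+d$. Her loss is
\[
\xi_A(1-\tau_{xx})+\eta_A(1-\tau_{yy})+h_A(1-\tau_{zz})+L_Ad_z .
\]
Write her Kraus operators as $K=\kappa_0\id+\kappa_1X+\kappa_2Y+\kappa_3Z$. Trace preservation gives $1-\tau_{xx}=2\sum_K(|\kappa_2|^2+|\kappa_3|^2)$ and its cyclic versions, together with $d_z=\frac12\sum_K\mathrm{Tr}(Z[K,K^\dagger])=4\sum_K\mathrm{Im}(\bar\kappa_1\kappa_2)$. The loss is therefore twice the sum over $K$ of
\[
(\xi_A+\eta_A)|\kappa_3|^2+(h_A+\eta_A)|\kappa_1|^2+(h_A+\xi_A)|\kappa_2|^2+2L_A\,\mathrm{Im}(\bar\kappa_1\kappa_2),
\]
which is nonnegative under (\ref{nash}). The same holds for Bob. Thus \emph{for the states (\ref{xstate}), forwarding is a NE if and only if (\ref{nash}) holds.}

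A classical player has more deviations. She can read her label $i$ without disturbing the state, and prepare any qubit in place of the prescribed one. In particular she can reverse a single component of its Bloch vector. This reflection is a transposition up to a unitary, so it cannot be performed on an unknown qubit. It follows that at every NE
\begin{equation}
\xi_j\ge0,\quad \eta_j\ge0,\quad h_j\ge0\qquad\text{if player $j$ is classical.} \label{reflect}
\end{equation}
Consider a dilemma with $a>0$, and let $s>0$. If Alice is classical, (\ref{reflect}) gives $t_1\le0\le t_2$, while Bob's first condition in (\ref{nash}) gives $bt_1\ge at_2$. The case of a classical Bob is symmetric. Therefore
\begin{equation}
t_1=t_2=0\qquad\text{if $a>0$, $s>0$ and at least one player is classical.} \label{vanish}
\end{equation}

\subsection{Measurement in the Bell basis}

Let $\delta=\pi/2$ and take any $2\times2$ game. Now $\langle O_l\rangle=t_l$, and the outcome probabilities are
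\[
q_{ij}=\tfrac14\left[1+(-1)^it_1+(-1)^jt_2+(-1)^{i+j}t_3\right].
\]
The first condition in (\ref{nash}) and the diagonal entries of $M_j$ give
\begin{equation}
\alpha_lt_l+\alpha_{l'}t_{l'}\ge0,\qquad\beta_lt_l+\beta_{l'}t_{l'}\ge0\qquad(1\le l<l'\le3). \label{poly1}
\end{equation}
A separable input gives a separable output. Applying the Cauchy--Schwarz inequality to the Bloch vectors of each product component gives the familiar bound \cite{octa}
\begin{equation}
|t_1|+|t_2|+|t_3|\le1. \label{poly2}
\end{equation}
Finally (\ref{reflect}) becomes, for $l=1,2,3$,
\begin{equation}
\alpha_lt_l\ge0\ \text{ if Alice is classical},\qquad\beta_lt_l\ge0\ \text{ if Bob is classical}. \label{poly3}
\end{equation}

These conditions are also sufficient. The state $\sum q_{ij}\Pi_{ij}$ has the form (\ref{xstate}) with $z_A=z_B=0$. Hence $L_A=L_B=0$, and (\ref{poly1}) makes forwarding a NE. Under (\ref{poly2}) this state can be prepared separably. With probability $|t_l|$ choose the index $l$ and a uniform sign $e$. Put the qubits in eigenstates of the two tensor factors of $O_l$, with eigenvalues $e$ and $e\,\mathrm{sgn}\,t_l$. With the remaining probability make both qubits maximally mixed.

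To make Alice classical, give her the name of her state in place of the qubit, and let her prepare it. The name reveals Bob's state. If that state is maximally mixed she is indifferent, and otherwise her prescribed state is a best reply because $\alpha_lt_l\ge0$. The same can be done for Bob, or for both. A player who keeps the qubit has the same deviations as before.

We have thus found all equilibrium outcomes. \emph{A probability distribution $q$ is the outcome of a NE for some initial state if and only if it obeys (\ref{poly1}). It is such an outcome for a separable state if and only if it also obeys (\ref{poly2}), and for a state with zero QD on one or both sides if and only if it obeys (\ref{poly1})--(\ref{poly3}).}

For a dilemma, the three sets that define $\Vc,\Vs,\Va$ are convex and symmetric in $t_1,t_2$. We may therefore take $t_1=t_2=t$, $t_3=w$, and maximize $W-m=kt-gw$ subject to
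\[
t\ge0,\qquad at+gw\le0,\qquad 2t-1\le w\le1 .
\]
The remaining condition $bt-gw\ge0$ follows from these. Separable states add $2t+|w|\le1$, and classical states further add $at\le0$ and $gw\le0$.

For $g>0$, the bound $w\ge2t-1$ gives $(a+2g)t\le g$ and $kt-gw\le g+(k-2g)t$. The optimum over all states is thus $(t,w)=(g,-a)/(a+2g)$, which is separable when $a\ge0$. For $a\le0$ the separable optimum is $(1/2,0)$, because $k>2g>0$, and this point is classical. For $g=0$ we must have $t=0$. For $g<0$ the optimum over all states is $(|g|/a,1)$, and the separable region is the triangle with vertices $(0,0)$, $(0,1)$ and $(|g|,a)/(a+2|g|)$. Together with (\ref{vanish}) this gives
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&\Vc-m&\Vs-m&\Va-m\\ \hline
a>0,\ g\ge0& g& bg/(a+2g)& bg/(a+2g)\\
a>0,\ g<0& |g|& |g|\max\{1,\,b/(a+2|g|)\}& b|g|/a\\
a\le0& k/2& k/2& bg/(a+2g)
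\end{array} \label{table}
\end{equation}

For the standard PD we obtain
\begin{equation}
\Vc=\tfrac52,\qquad\Vs=\Va=\tfrac{13}{5}.
\end{equation}
The optimum is reached at $u=1/5$ by the separable state
\begin{equation}
\sigma_u=u\,\Pi_{00}+\tfrac{1-u}{2}\left(|01\rangle\langle01|+|10\rangle\langle10|\right). \label{sigma}
\end{equation}
If Alice could reflect her qubit by $n_x\mapsto-n_x$, she would earn $29/10$. The equilibrium holds because she cannot identify the nonorthogonal states that she receives. Quantum advice also withholds information from a player in Ref.~\cite{wsw}.

For the standard CG all three values equal $11/4$, so in this basis neither QD nor entanglement helps. The Werner outcome of Ref.~\cite{nt} has $t_1=t_2=t_3=p$. It violates (\ref{poly1}) in every dilemma for every $p>0$, since $\alpha_1+\alpha_3=-(a+g)<0$.

\subsection{The amount of discord}

We stay with the standard PD in the Bell basis. Take a NE with $W=5/2+\varepsilon$, where $\varepsilon>0$, and put $\mathcal D=(\mathcal D_A+\mathcal D_B)/2$.

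We use the recovery theorem of Refs.~\cite{bhos,sbt}. It states that for every finite-dimensional state $\omega_{JEB}$ there is a channel $\mathcal R$ from $J$ to $JE$ with the following property: for any measurement, the relative entropy of its outcome distribution on $\omega_{JEB}$ with respect to that on $\mathcal R(\omega_{JB})$ is at most $I(E:B|J)$.

Following Refs.~\cite{piani,sw}, dilate a rank-one measurement $\{|e_j\rangle\langle e_j|\}$ on $A$ by the isometry $\sum_j|j\rangle_J|j\rangle_E\langle e_j|$. Then $I(E:B|J)=I(A:B)-I(J:B)$. Alice may measure, apply $\mathcal R$, apply a channel that inverts the isometry, and then use her equilibrium channel. The resulting outcome distribution $q'$ obeys
\[
\sum q_{ij}\log_2(q_{ij}/q'_{ij})\le I(A:B)-I(J:B).
\]
In this strategy her output qubit is prepared from the classical result $J$. She can therefore also replace its Bloch vector by $(-n_x,\frac37n_y,n_z)$. As this is not profitable, the correlations $t'_l$ of $q'$ satisfy
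\[
3t'_1+3t'_2-t'_3\le-3t_1+7t_2-t_3 .
\]
The same construction for Bob gives $q''$ with $3t''_1+3t''_2-t''_3\le7t_1-3t_2-t_3$. Add the two inequalities and put $\bar q=(q'+q'')/2$. Using $t_1+t_2=2(q_{00}-q_{11})$ and $t_3=2(q_{00}+q_{11})-1$, we find
\[
\bar q_{00}-2\bar q_{11}\le\tfrac12(q_{00}-3q_{11})=\varepsilon .
\]
For positive numbers $f_{ij}$, the inequality $\ln x\le x-1$ implies
\[
\sum q_{ij}\ln(q_{ij}/\bar q_{ij})\ge\sum q_{ij}\ln f_{ij}-\sum\bar q_{ij}(f_{ij}-1).
\]
Choose $f_{00}=11/9$, $f_{11}=5/9$ and $f_{01}=f_{10}=1$. Since $(11/9)^3>9/5$, the right side is at least
\[
(q_{00}-3q_{11})\ln\tfrac{11}{9}-\tfrac29(\bar q_{00}-2\bar q_{11})\ge\left(2\ln\tfrac{11}{9}-\tfrac29\right)\varepsilon\ge\tfrac{\ln2}{4}\,\varepsilon .
\]
Convexity of the relative entropy, followed by the infimum over both measurements, gives $\varepsilon\le4\mathcal D$.

In the other direction, the state (\ref{sigma}) has $(t_1,t_2,t_3)=(u,u,2u-1)$. It satisfies (\ref{poly1}) and (\ref{poly2}) for $0\le u\le1/5$, and pays $5/2+u/2$. Measuring $Z$ on either qubit preserves both marginals and raises the joint entropy by $u$ bits, so its QD is at most $u$. Hence \emph{the supremum $V(\mathcal D)$ of $W$ over NE whose initial state has mean QD at most $\mathcal D$, in any finite dimension, obeys}
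\begin{equation}
\tfrac52+\tfrac12\mathcal D\le V(\mathcal D)\le\tfrac52+4\mathcal D\qquad(0\le\mathcal D\le\tfrac15), \label{linear}
\end{equation}
\emph{and equals $13/5$ for $\mathcal D\ge1/5$.}

\subsection{Measurement in a general basis}

Now take any dilemma and any $\delta$. Put
\[
z=\tfrac12(z_A+z_B),\qquad t=\tfrac12(t_1+t_2),\qquad w=t_3,
\]
and write $(z,t)=r(\cos\phi,\sin\phi)$ with $r\ge0$. Then $W=m+F$, where
\begin{equation}
F=k(cz+st)-gw .
\end{equation}
The average of $M_A$ and $M_B$ is
\[
M=\begin{bmatrix}h-ast&L\\ L&h+bst\end{bmatrix},\qquad h=-acz-gw,\quad L=ac+gz .
\]
With $|\chi\rangle=\sin\frac\phi2|00\rangle-\mathrm i\cos\frac\phi2|11\rangle$ we have the identity
\begin{equation}
4|\chi\rangle\langle\chi|=\id+Z\otimes Z-\cos\phi\,(Z\otimes\id+\id\otimes Z)-\sin\phi\,(X\otimes Y+Y\otimes X). \label{chi}
\end{equation}
Its expectation value is $1+w-2r$. By this and (\ref{nash}), every NE gives a point $(z,t,w)$ of the compact convex set
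\begin{equation}
\Ka:\qquad 2r-1\le w\le1,\qquad st\ge0,\qquad M\succeq0 .
\end{equation}
For a separable state, the bound (\ref{poly2}), which does not depend on $\delta$, adds $2|t|\le1-w$. Call this smaller set $\Ks$.

Conversely, take (\ref{xstate}) with $z_A=z_B=z$, $t_1=t_2=t$ and $t_3=w$. Its eigenvalues are $(1+w\pm2r)/4$ and, twice, $(1-w)/4$. Those of its partial transpose are $(1+w\pm2z)/4$ and $(1-w\pm2t)/4$. A two-qubit state with positive partial transpose is separable \cite{ppt}. So every point of $\Ka$ is realized by a NE with equal payoffs, and every point of $\Ks$ by one with a separable state. Thus
\begin{equation}
\Va=m+\max_{\Ka}F,\qquad\Vs=m+\max_{\Ks}F. \label{program}
\end{equation}

Let $F_0$ be the maximum of $F$ on the slice $t=0$ of $\Ks$. The corresponding states are diagonal, so $\Vc\ge m+F_0$. In the product basis, $\delta=0$, neither $F$ nor $M$ depends on $t$. All three values then equal $m+F_0$, in agreement with Ref.~\cite{zhang}. From now on let $\delta>0$. By (\ref{vanish}),
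\begin{equation}
\Vc=m+F_0\qquad\text{if }a>0, \label{clvalue}
\end{equation}
and this value is unchanged if only one player is required to be classical.

To compare $F_0$ with the maximum on $\Ks$, put $p_\pm=(1+w\pm2z)/4$ and $p_0=(1-w)/4$. These are nonnegative, with $p_++p_-+2p_0=1$. Testing $M$ on the vector $(1,-1)$ gives
\begin{equation}
4(ac+g)p_++4(ac-g)p_0\le kst . \label{test}
\end{equation}
We also use the curve
\[
\Gamma(z)=\left(z,\tfrac12(1-z^2),z^2\right),\qquad|z|\le1,
\]
on which $w=2r-1$ and $2t=1-w$. Along it $h=-zL$, so that
\begin{gather}
\mathrm{Tr}\,M=-2zL+kst,\qquad\det M=-t\left(2L^2+kszL+abs^2t\right),\notag\\
dF/dz=kc-(ks+2g)z . \label{curve}
\end{gather}
The following three cases cover all dilemmas.

\paragraph{Case 1: $ac>|g|$.}
Here $a>0$. On the slice $t=0$, (\ref{test}) forces $p_+=p_0=0$. This leaves only the point $(-1,0,1)$, which is feasible, so
\begin{equation}
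F_0=-kc-g .
\end{equation}
A point of $\Ks$ with $t>0$ has $p_0\ge t/2$ and $p_+\ge(r+z)/2>0$. Then (\ref{test}) requires $ks>2(ac-g)$.

Suppose this inequality holds. As $z\to-1$ along $\Gamma$ we have $L\to ac-g>0$, and the bracket in (\ref{curve}) tends to $(ac-g)[2(ac-g)-ks]<0$. Thus $M\succ0$ for $z$ slightly above $-1$. At $z=-1$ also $dF/dz=kc+ks+2g>0$, because $ks+2g>2ac$. Hence $\Vs>\Vc$ exactly when $ks>2(ac-g)$.

\paragraph{Case 2: $g\le0$ and $ac\le-g$.}
Again $a>0$, by (\ref{standing}). The point $(1,0,1)$ is feasible and maximizes $F$ on the slice, so
\begin{equation}
F_0=kc-g .
\end{equation}
On $\Ks$ the bounds $z\le(1+w)/2$ and $t\le(1-w)/2$ give
\[
F\le F_0+\tfrac12(1-w)\left[k(s-c)+2g\right].
\]
A gain therefore requires $k(s-c)>-2g$. It also requires $ac<-g$. Indeed, if $ac=-g$, then $M_{11}\ge0$ reads $cz+st\le cw$, which implies $F\le F_0$.

Suppose both strict inequalities hold. As $z\to1$ along $\Gamma$ we have $L\to ac+g<0$, and the bracket in (\ref{curve}) tends to $(ac+g)(2ac+2g+ks)<0$. Moreover $dF/dz<0$ at $z=1$. The points of $\Gamma$ with $z$ slightly below $1$ thus lie in $\Ks$ and have $F>F_0$.

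\paragraph{Case 3: $g>0$ and $ac\le g$.}
On the slice, $F=g+(kc-2g)p_+-(kc+2g)p_-$. Condition (\ref{test}) and $p_0\le(1-p_+)/2$ give
\[
p_+\le z_0:=\frac{g-ac}{3g+ac}<1 .
\]
Every point of the slice with $p_-=0$ and $0\le p_+\le z_0$ is feasible, since it obeys (\ref{test}), which is $h\ge L$, and has $h+L=2(g+ac)p_0\ge0$. Therefore
\begin{equation}
F_0=g+z_0\max(0,kc-2g).
\end{equation}
Off the slice we have
\begin{equation}
F\le g+r\left[k\cos(\phi-\delta)-2g\right], \label{cone}
\end{equation}
with equality when $w=2r-1$. Points with $w=2r-1$ and $r\le1/2$ satisfy $2|t|\le1-w$.

First let $ac<g$ and $kc\le2g$, so that $F_0=g$. At $(0,0,-1)$ we have $M\succ0$, because $|ac|<g$. Take $\phi=\delta$, $w=2r-1$ and $r>0$ small. This point lies in $\Ks$, and $F>F_0$ since $k>2g$.

Next let $ac<g$ and $kc>2g$. At the optimum $(z_0,0,2z_0-1)$ of the slice, $h=L=(g+ac)^2/(3g+ac)>0$. Increase $t$, keeping $z=z_0>0$ and $w=2r-1$. Then $w$ changes by $O(t^2)$, so
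\[
\det M=ksLt+O(t^2),\qquad F=F_0+kst+O(t^2).
\]
The bound $2t\le1-w$ holds for small $t$ because $z_0<1$. We conclude that
\begin{equation}
\Vs>m+F_0\qquad\text{whenever }ac<g. \label{strict}
\end{equation}

Finally let $ac=g$, so that $a>0$ and $F_0=g$. A gain needs $t>0$, that is, $r>0$ and $0<\phi<\pi$. Condition (\ref{test}) with $p_+\ge(r+z)/2$ gives $4g(1+\cos\phi)\le ks\sin\phi$. Together with (\ref{cone}) this requires
\[
\phi_1:=2\arctan\frac{4g}{ks}\le\phi<\phi_2:=\delta+\arccos\frac{2g}{k}.
\]
Conversely, if $\phi_1<\phi_2$, choose $\phi$ strictly between $\max(\phi_1,\delta)$ and $\phi_2$, and put $w=2r-1$. The matrix $M$ is affine in $r$. At $r=0$ all its entries equal $g$, and its derivative is strictly positive on the kernel vector $(1,-1)$. So $M\succ0$ and $F>F_0$ for small $r>0$.

\paragraph{Chicken games with $a\le0$.}
These fall under (\ref{strict}), but (\ref{clvalue}) is not available. At $\delta=\pi/2$, (\ref{table}) gives $\Vc=\Vs$. Let $0<\delta<\pi/2$ and assume, for a contradiction, that $\Vc=\Vs$.

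A NE with a classical state defines a probability measure $\mu$ on the pairs $(n,n')$ of Bloch vectors prepared from the two labels. For every continuous map $f$ of the Bloch ball into itself,
\begin{equation}
\int\left[\$_A(f(n),n')-\$_A(n,n')\right]d\mu\le0, \label{ce}
\end{equation}
and likewise for Bob. Take a sequence of such equilibria with $W\to\Vc$, and let $\mu$ be a weak limit point of their measures. It still obeys (\ref{ce}), and its averages $(z,t,w)$ maximize $F$ on $\Ks$. By (\ref{strict}), every maximizer has $t>0$. It also has $w=2r-1$, since otherwise lowering $w$ would raise $F$ and preserve all constraints.

By (\ref{chi}), each product state in the support of $\mu$ is then orthogonal to $|\chi\rangle$, which is entangled because $0<\phi<\pi$. So both factors are pure, and each is a continuous function of the other. It follows that $n$ and $n'$ are best replies to each other throughout the support. Indeed, if $n^*$ were a better reply at some point, then $f(n)=n+\gamma(n)(n^*-n)$ would violate (\ref{ce}), for a continuous $0\le\gamma\le1$ that is positive at that point and vanishes outside a small neighbourhood. Each pair in the support is thus itself a NE with a product initial state, and has $W\le\Vs$. At least one pair has $W=\Vs$, and we fix it.

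This pair has $t>0$, so neither Bloch vector is a pole. Write its states as multiples of $|0\rangle+\zeta|1\rangle$ and $|0\rangle+\zeta'|1\rangle$. Orthogonality to $|\chi\rangle$ means $\zeta\zeta'=\mathrm i\tan(\phi/2)$, so the two azimuths add up to $\pi/2$. With $v=(n'_y,n'_x,n'_z)$, the vector $(v_x,v_y)$ is therefore a positive multiple of $(n_x,n_y)$. The best-reply conditions are
\begin{align*}
\nabla_n\$_A&=(-asv_x,\ bsv_y,\ -ac-gv_z)=\lambda n,\\
\nabla_v\$_B&=(bsn_x,\ -asn_y,\ -ac-gn_z)=\lambda'v,
\end{align*}
with $\lambda,\lambda'\ge0$. Since $a+b\ne0$, the first equation forces $n_xn_y=0$. Exchanging the players if necessary, we may assume $n_y=v_y=0$ and $n_xv_x>0$. Then $\lambda'>0$.

If $a=0$, these equations give in turn $\lambda=0$, $v_z=0$ and $n_z=0$. So $(z,t,w)=(0,\frac12,0)$. Move to $z=\epsilon$, $w=-C\epsilon^2$ with $C>2g/(bs)$, and fix $t=\frac12+O(\epsilon^2)$ by $w=2r-1$. Then
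\[
\det M=g\left(\tfrac12Cbs-g\right)\epsilon^2+O(\epsilon^4),
\]
the trace of $M$ is positive, and $2t\le1+w\le1-w$. For small $\epsilon>0$ this point lies in $\Ks$, and $F$ has risen by $kc\epsilon+O(\epsilon^2)$. This contradicts optimality.

If $a<0$, then $\lambda>0$, and the best-reply conditions give
\[
M_A=\lambda\begin{bmatrix}1&-n_z\\ -n_z&n_z^2\end{bmatrix},\qquad
M_B=\lambda'\begin{bmatrix}v_z^2&-v_z\\ -v_z&1\end{bmatrix}.
\]
Since $|n_zv_z|<1$, their average $M$ is positive definite. Both Nash constraints of $\Ks$ are thus inactive. By convexity the pair maximizes $F$ even without them, so it maximizes $W$ among all product states. Hence $\nabla_n\$_B=(bsv_x,0,bc-gv_z)$ is also parallel to $n$, and $\nabla_v\$_A$ is parallel to $v$. Now
\[
b\nabla_n\$_A+a\nabla_n\$_B=(0,0,-(a+b)gv_z)
\]
is parallel to $n$, and $n_x\ne0$, so $v_z=0$. The $z$ components of $\nabla_v\$_A$ and $\nabla_v\$_B$ must then both vanish. They are $bc-gn_z$ and $-ac-gn_z$, which gives $(a+b)c=0$, again a contradiction. Thus $\Vs>\Vc$ for $a\le0$ and $0<\delta<\pi/2$.

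\paragraph{The criterion.}
Collecting the cases, we have proved the following. \emph{In any dilemma, separable states give a higher equilibrium payoff than all classical states, $\Vs>\Vc$, if and only if $\delta>0$ and one of these conditions holds:}
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
\text{(i)}& ac>|g|&\text{and }\ ks>2(ac-g);\\
\text{(ii)}& ac<-g&\text{and }\ k(s-c)>-2g;\\
\text{(iii)}& ac<g&\text{and either }a>0\text{ or }\delta<\pi/2;\\
\text{(iv)}& ac=g>0&\text{and }\ 2\arctan\frac{4g}{ks}<\delta+\arccos\frac{2g}{k}.
\end{array} \label{criterion}
\end{equation}
\emph{When $a>0$, and in particular in every PD, any NE with $W>\Vc$ requires nonzero QD on both sides.}

Two facts about entanglement also follow from (\ref{program}). First take Case 3 with $a\ge0$. The maximum of $F$ on $\Ka$ is at least $g>0$, and $M_{11}\ge0$ reads $gw\le-a(cz+st)$. If $w>0$, this forces $cz+st<0$ and hence $F<0$. The optimum therefore has $w\le0$, so $2t\le1+w\le1-w$ and $\Va=\Vs$. Second take Case 1 with $\delta>0$. The point $(-\cos\epsilon,\sin\epsilon,1)$ has $\det M=ks(ac-g)\epsilon+O(\epsilon^2)$ and $F=F_0+ks\epsilon+O(\epsilon^2)$, and the trace of $M$ is positive for small $\epsilon$. Hence $\Va>\Vc$.

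For the standard PD, condition (i) reads $c>1/3$ and $2s>3c-1$. The latter means
\[
\delta>\delta_*=\arcsin\frac{6\sqrt3-2}{13}\approx40.2^\circ .
\]
Condition (iii) covers $c<1/3$. Condition (iv) holds at $c=1/3$, because $\phi_1<2\pi/3<\phi_2$ there. We obtain
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
2-\cos\delta=\Vc=\Vs<\Va,& 0<\delta\le\delta_*,\\
2-\cos\delta=\Vc<\Vs\le\Va,& \delta_*<\delta<\arccos\frac13,\\
5/2=\Vc<\Vs=\Va,& \arccos\frac13\le\delta\le\pi/2 .
\end{array}
\end{equation}
For the standard CG, all three values equal $8/3$ at $\delta=0$ and $11/4$ at $\delta=\pi/2$, while
\begin{equation}
\Vc<\Vs=\Va\qquad(0<\delta<\pi/2).
\end{equation}

\section{\label{conclusion}Conclusion}

We have compared classical, separable and entangled initial states in the quantized PD and CG, allowing every local operation. Eq.~(\ref{criterion}) decides exactly when QD without entanglement raises the best equilibrium payoff. In the standard PD with Bell measurement it raises the payoff from $5/2$ to $13/5$, which is the whole gain available from any quantum state. The least QD needed for a given gain is proportional to that gain within a factor of eight, independently of dimension. In the standard CG separable states are optimal for every $\delta$, and they beat classical states precisely when the basis is partially entangled.

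We have not found the sharp constants in (\ref{linear}), or a formula for $\Vc$ when $a\le0$ and $0<\delta<\pi/2$. Outside the ranges treated above, the comparison of $\Vs$ with $\Va$ is reduced to the three-variable convex programs (\ref{program}), but is not given in closed form.

\end{document}
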